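\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\T}{\mathcal{T}_g}
\newcommand{\M}{\mathcal{M}_g}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Cg}{\mathcal{C}_\gamma}
\newcommand{\Cext}{\mathcal{C}_{\gamma,\Ext}}
\newcommand{\BE}{B_{\Ext}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\cyc}{\langle\gamma\rangle}
\newcommand{\cte}{\frac{\Lambda^2}{h\Vol(\M)}}
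\newcommand{\nuth}{\nu_{\mathrm{Th}}}

\title[Conjugacy class counting in Teichm\"uller space]
{A short proof of conjugacy class counting in Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Honaryar found the asymptotic number of points of a mapping class group
orbit within distance $R$ of the axis of a pseudo-Anosov $\gamma$, modulo
$\cyc$. We show that his theorem follows in a few lines from the sector
count of Athreya, Bufetov, Eskin and Mirzakhani and Kerckhoff's
inequality. The deduction uses no hyperbolicity property of the
Teichm\"uller metric and no derivative of extremal length.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}\label{statement}
Margulis's thesis \cite{Mar} describes the growth of orbits and of volume
in negative curvature, and Athreya, Bufetov, Eskin and Mirzakhani
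\cite{ABEM} carried both results over to Teichm\"uller space. Write $\T$,
$\Gamma$ and $\M$ for the Teichm\"uller space, mapping class group and
moduli space of a closed surface of genus $g\ge2$, and put $h=6g-6$. For
$Z\subset\T$, let $B(Z,R)$ be the set of points at Teichm\"uller distance
at most $R$ from $Z$. By Theorems 1.2 and 1.3 of \cite{ABEM}, for all
$X,P\in\T$,
\begin{equation}\label{balls}
 |\Gamma\cdot P\cap B(X,R)|\sim\cte\,e^{hR},
 \qquad
 \Vol(B(X,R))\sim\frac{\Lambda^2}{h}\,e^{hR}.
\end{equation}
Here $\Vol$ is the projection of the Masur--Veech measure, normalized as
in \cite[\S2.2]{ABEM}, and $\Lambda$ is the Hubbard--Masur constant.

Honaryar \cite{Hon} replaced the center of the ball by a closed geodesic.
Take a pseudo-Anosov $\gamma\in\Gamma$ with axis $\calL=\calL_\gamma$. In
the cylinder $\Cg=\cyc\backslash\T$, denote the images of $\calL$,
$B(\calL,R)$ and $\Gamma\cdot P$ by $\bar\calL$, $B(\bar\calL,R)$ and
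$\Gamma\cdot[P]$. The constant in his theorem comes from the sets of
measured foliations
\[
 \BE(Z)=\Big\{\zeta\in\MF:\ \inf_{X\in Z}\Ext(\zeta,X)\le1\Big\},
 \qquad Z\subset\T .
\]
Let $\Cext$ be the quotient by $\cyc$ of $\BE(\calL)$ with the two
$\gamma$--invariant rays deleted. Let $\nu$ be the Thurston measure, scaled
so that $\nu(\BE(X))=1$ for $X\in\T$. Then $\nu(\Cext)$ means the measure
of a fundamental domain.

\begin{introthm}[Honaryar]\label{main}
For every pseudo-Anosov $\gamma$ and every $P\in\T$, as $R\to\infty$,
\[
 |\Gamma\cdot[P]\cap B(\bar\calL,R)|\sim\cte\,\nu(\Cext)\,e^{hR}.
\]
\end{introthm}

Our purpose is to give a short proof of this theorem. We also recover its
two consequences. Let $\Gamma_0$ be the kernel of the action of $\Gamma$ on
$\T$. It is central, of order two if $g=2$, and trivial otherwise. Let
$k_\gamma$ be the index of $\cyc\Gamma_0$ in the centralizer of $\gamma$.

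\begin{introcor}\label{conj}
For $X\in\T$, the number of conjugates of $\gamma$ whose axis meets
$B(X,R)$ is asymptotic to
\[
 \frac1{k_\gamma}\cdot\cte\,\nu(\Cext)\,e^{hR}.
\]
\end{introcor}

\begin{introthm}[Honaryar]\label{volume}
As $R\to\infty$,
\[
 \Vol(B(\bar\calL,R))\sim\frac{\Lambda^2}{h}\,\nu(\Cext)\,e^{hR}.
\]
\end{introthm}

\subsection{Remarks and the relation to other works}
We first record two conventions that are implicit in \cite{Hon}. If $\nuth$
is the Thurston measure as scaled in \cite{ABEM}, then $\nu=\nuth/\Lambda$.
This is the scaling for which the sector formula used in \cite{Hon} agrees
with \eqref{balls}. Also, in \eqref{balls} and in Theorem~\ref{main}, orbit
points are weighted by the order of the stabilizer of $P$ in
$\Gamma/\Gamma_0$. This order is $1$ for generic $P$; for an unweighted
count, divide the right hand sides by it.

The factor $1/k_\gamma$ does not appear in the version of
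Corollary~\ref{conj} stated in \cite{Hon}, but it is needed. Passing from
$\gamma$ to $\gamma^2$ doubles $\nu(\Cext)$ and cannot increase the number
of conjugates being counted.

In negative curvature, results like Theorem~\ref{main} are due to Eskin and
McMullen \cite{EM} and to Parkkonen and Paulin \cite{PP}. In Teichm\"uller
space, Han \cite{Han} obtained coarse asymptotics for the orbit of a point
under a pseudo-Anosov conjugacy class. Arana-Herrera made the sector count
effective \cite{AH1} and reduced other counting problems to it by geometric
tracking estimates \cite{AH3}.

The closest work is \cite{Hon} itself. From it we keep the use of the
sector count of \cite{ABEM}, the approximation of the axis by discrete
sets, and the passage from counting to volume by integration over $\M$. The
proof there assigns each direction to the nearest point of a net in
$\calL$, and has two substantial steps.
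\begin{itemize}
\item Ties have measure zero \cite[\S3]{Hon}. This is shown by
differentiating extremal length in train track coordinates. (Miyachi
\cite{Miy} has since treated all level sets of ratios of extremal lengths,
using real analyticity.)
\item Differences of distances are close to Busemann functions along
typical geodesics \cite[\S4]{Hon}. This uses contraction \cite{Min}, thin
triangles and fellow traveling \cite{Raf}, and exponential convergence of
rays. One must also know that most orbit points are typical.
\end{itemize}
Our proof needs neither step, nor the description of horofunctions
\cite{Wal} that could be used in place of the second. The derivative
formula of \cite{Hon}, a by-product of the first step, is not reproved
here.

Two of our devices are familiar. Rescaling counting measures on $\MF$ so
that they converge to the Thurston measure goes back to Mirzakhani
\cite{Mir}; see also \cite{RS}. Selecting the last visit of an orbit to a
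set is the usual way to produce a wandering set in ergodic theory. The
step that we have not seen elsewhere is Proposition~\ref{compare}.

\subsection{The outline of the proof}
Fix $O\in\calL$. To each $Y\in\T$ we attach the vertical foliation $\xi(Y)$
of the geodesic from $O$ to $Y$, scaled to have extremal length $1$ at $Y$.
Kerckhoff's inequality says that
\[
 B(X,R)\subset\xi^{-1}\big(e^R\BE(X)\big).
\]
The orbit points on the left are counted by \cite{ABEM} with center $X$,
and those on the right by \cite{ABEM} with center $O$. The two answers are
the same. So the inclusion is an equality up to $o(e^{hR})$ orbit points,
and no geometric estimate in the reverse direction is required.

Next let $I=[O,\gamma O]$, and let $J$ be the ray of $\calL$ that starts at
$\gamma O$ and points away from $O$. Then $B(I,R)\setminus B(J,R)$ is an
exact fundamental domain for $\cyc$ on $B(\calL,R)$, so there are no ties
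to break. Likewise $\BE(I)\setminus\BE(J)$ represents $\Cext$. Replacing
$I$ or $J$ by a finite subset gives lower and upper bounds for the count,
and these bounds meet in the limit.

\subsection*{Notation}
We write $A(R)\sim A'(R)$ when $A(R)/A'(R)\to1$, and we abbreviate
\[
 c=\cte .
\]
A subset of $\MF$ is \emph{bounded} if its closure is compact, and
\emph{null} if its $\nu$--measure is zero. A subset of $\PMF$ is null if
the cone over it is null.

\section{Background on Teichm\"uller space}\label{background}

General references are \cite{FM,FLP}. We include the zero foliation in
$\MF$. The intersection number $i(\cdot,\cdot)$ is continuous,
$\Gamma$--invariant and homogeneous in each variable.

\subsection*{Quadratic differentials}
Let $Q^1(X)$ be the set of holomorphic quadratic differentials of area one
on $X$. For a differential $\phi$, write $\pi(\phi)$ for the underlying
point of $\T$ and $\calV(\phi)$ for the vertical measured foliation. The
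Teichm\"uller flow $g_t$ preserves area and satisfies
$\calV(g_t\phi)=e^t\calV(\phi)$. By Teichm\"uller's theorems, each $Y\ne X$
equals $\pi(g_t\phi)$ for a unique $\phi\in Q^1(X)$ and $t>0$, and then
$t=d(X,Y)$.

\subsection*{Extremal length}
Put $\|\zeta\|_X=\sqrt{\Ext(\zeta,X)}$. This function is continuous in
$(\zeta,X)$, homogeneous of degree one in $\zeta$, positive for
$\zeta\neq0$, and invariant under the diagonal action of $\Gamma$. For
$\phi\in Q^1(X)$ we have $\|\calV(\phi)\|_X=1$; see \cite{HM,Ker}.
Kerckhoff's inequality \cite{Ker} is
\begin{equation}\label{kerckhoff}
 \|\zeta\|_X\le e^{d(X,Y)}\|\zeta\|_Y .
\end{equation}
For nonempty $Z\subset\T$ put $\|\zeta\|_Z=\inf_{X\in Z}\|\zeta\|_X$, so
that $\BE(Z)=\{\|\cdot\|_Z\le1\}$. If $Z$ is compact, then $\|\cdot\|_Z$ is
continuous and positive away from $0$, and $\BE(Z)$ is compact.

\subsection*{Thurston measure}
The measure $\nuth$ is a $\Gamma$--invariant Radon measure of Lebesgue
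class with $\nuth(tE)=t^h\nuth(E)$. The number $\Lambda=\nuth(\BE(X))$ does
not depend on $X$ \cite[Theorem 5.10]{Dum}, and $\nu=\nuth/\Lambda$. For
every nonempty $Z\subset\T$,
\begin{equation}\label{level}
 \nu\{\zeta:\|\zeta\|_Z=t\}=0\qquad\text{for all }t>0 .
\end{equation}
Indeed, these uncountably many Borel sets are disjoint, so one of them is
null, and they are dilates of one another. In particular $\partial\BE(Z)$
is null when $Z$ is compact.

\subsection*{Pseudo-Anosov foliations}
There are $\lambda>1$ and nonzero $\zeta^\pm\in\MF$ with
$\gamma\zeta^\pm=\lambda^{\pm1}\zeta^\pm$. These foliations are minimal and
uniquely ergodic \cite[Expos\'es 9 and 12]{FLP}, so $i(\zeta,\zeta^\pm)=0$
only if $\zeta$ is a multiple of $\zeta^\pm$ \cite{Rees}. Thus both
$i(\cdot,\zeta^+)$ and $i(\cdot,\zeta^-)$ are positive on
\[
 \Omega=\MF\setminus\big([0,\infty)\zeta^+\cup[0,\infty)\zeta^-\big),
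\]
which is an open $\gamma$--invariant set with null complement.

\subsection*{Counting in sectors}
The weighted orbit count is the $\Gamma$--invariant measure
$m_P=\sum_{f\in\Gamma/\Gamma_0}\delta_{fP}$ on $\T$. For
$\calU\subset\PMF$ define
\begin{align*}
 S(X,\calU,R)&=\{\pi(g_t\phi):\ \phi\in Q^1(X),\
     [\calV(\phi)]\in\calU,\ 0\le t\le R\},\\
 S_{\Ext}(X,\calU)&=\{\zeta\ne0:\ [\zeta]\in\calU,\ \|\zeta\|_X\le1\}.
\end{align*}
The following is the one deep input to our proof. It is also the input to
the proof in \cite{Hon}.

\begin{theorem}[{\cite[Theorem 2.9]{ABEM}}]\label{sector}
Let $X,P\in\T$, and let $\calU\subset\PMF$ be open with null boundary. Then
\[
 \lim_{R\to\infty}e^{-hR}\,m_P\big(S(X,\calU,R)\big)
 =c\,\nu\big(S_{\Ext}(X,\calU)\big).
\]
\end{theorem}

In \cite{ABEM} the limit is written as
$\frac{\Lambda}{h\Vol(\M)}\int_{\calU}\lambda^-\,ds_X$, and \S2.3 of that
paper identifies the integral with $\nuth(S_{\Ext}(X,\calU))$. The case
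$\calU=\PMF$ is the orbit count in \eqref{balls}.

\section{Comparing Teichm\"uller and extremal lengths}\label{comparing}

Fix $O,P\in\T$ and write $m=m_P$. For $Y=\pi(g_t\phi)$ with
$\phi\in Q^1(O)$ and $t=d(O,Y)$, set
\[
 \xi(Y)=\calV(g_t\phi)=e^t\,\calV(\phi)\in\MF .
\]
(For $Y=O$, choose $\phi$ arbitrarily.) The two expressions for $\xi(Y)$
give
\begin{equation}\label{xi}
 \|\xi(Y)\|_Y=1,\qquad \|\xi(Y)\|_O=e^{d(O,Y)}.
\end{equation}

\subsection{Sectors in polar coordinates}
We restate Theorem~\ref{sector}, with center $O$, as convergence of
measures on $\MF$.

\begin{lemma}\label{polar}
If $E\subset\MF$ is a bounded Borel set with null boundary, then
\[
 \mu_R(E):=e^{-hR}\,m\big(\xi^{-1}(e^RE)\big)\longrightarrow c\,\nu(E)
 \qquad\text{as }R\to\infty .
\]
\end{lemma}

\begin{proof}
By a \emph{box} we mean a set
$C=\{\zeta:[\zeta]\in\calU,\ a<\|\zeta\|_O\le b\}$, where $0\le a<b$ and
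$\calU$ is open with null boundary. By \eqref{xi}, and ignoring the point
$O$,
\[
 \xi^{-1}(e^RC)=S(O,\calU,R+\log b)\setminus S(O,\calU,R+\log a),
\]
where the last set is empty if $a=0$. So Theorem~\ref{sector} gives
\[
 \mu_R(C)\to c\,(b^h-a^h)\,\nu(S_{\Ext}(O,\calU))=c\,\nu(C).
\]

The rest is the usual approximation. Choose $r$ with
$E\subset W=r\BE(O)$. Since $W\setminus\{0\}$ is a box and $\xi$ omits $0$,
we have $\mu_R(W)\to c\,\nu(W)$. Up to a null set, $W$ is a finite disjoint
union of arbitrarily small boxes. To see this, cut $(0,r]$ into short
intervals, cover $\PMF$ by finitely many small open balls $V_j$ with null
boundary (all but countably many radii will do), and take
$\calU_j=V_j\setminus\bigcup_{l<j}\overline{V_l}$.

If $K$ is a compact subset of the interior of $E$ and the boxes are small
enough, then the boxes that meet $K$ lie in $E$. Hence
$\liminf\mu_R(E)\ge c\,\nu(K)$. Taking the supremum over $K$ gives
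$\liminf\mu_R(E)\ge c\,\nu(E)$. The same bound holds for $W\setminus E$,
whose boundary is also null. The two lower bounds add up to
$\lim\mu_R(W)$, so both are limits.
\end{proof}

\subsection{Comparison by counting}
For nonempty $Z\subset\T$ define
\[
 \hB(Z,R)=\xi^{-1}\big(e^R\BE(Z)\big)=\{Y\in\T:\ \|\xi(Y)\|_Z\le e^R\}.
\]

\begin{proposition}\label{compare}
For every nonempty $Z\subset\T$:
\begin{enumerate}
\item[(i)] $B(Z,R)\subset\hB(Z,R)$ for all $R$;
\item[(ii)] if $Z$ is finite, then
$m\big(\hB(Z,R)\setminus B(Z,R)\big)=o(e^{hR})$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{kerckhoff} and \eqref{xi}, we have $\|\xi(Y)\|_X\le e^{d(X,Y)}$
for all $X$ and $Y$. Taking the infimum over $X\in Z$ proves (i).

For finite $Z$, both $B(Z,R)$ and $\hB(Z,R)$ are the unions of the
corresponding sets for the points of $Z$. So in (ii) we may assume that
$Z=\{X\}$. By \eqref{balls} and Lemma~\ref{polar} respectively,
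\[
 e^{-hR}m(B(X,R))\to c,
 \qquad
 e^{-hR}m(\hB(X,R))\to c\,\nu(\BE(X))=c .
\]
The first set is contained in the second by (i), and (ii) follows by
subtraction.
\end{proof}

\section{Proofs}\label{proofs}

\subsection{Preliminary discussion}
From now on $O\in\calL$ and $I=[O,\gamma O]$, so that
$\calL=\bigcup_{n\in\mathbb Z}\gamma^nI$. Put
\[
 J=\bigcup_{n\ge1}\gamma^nI,\qquad
 D(R)=B(I,R)\setminus B(J,R),\qquad
 D_{\Ext}=\BE(I)\setminus\BE(J).
\]

\begin{lemma}\label{domain}
The translates of $D(R)$ under $\cyc$ partition $B(\calL,R)$, and those of
$D_{\Ext}\cap\Omega$ partition $\BE(\calL)\cap\Omega$. Moreover,
$\partial\BE(J)$ is null.
\end{lemma}

\begin{proof}
Let $Y\in\T$. Since $d(Y,\gamma^nI)\to\infty$ as $|n|\to\infty$, the
distances from $Y$ to $\calL$ and to $\gamma^nJ$ are attained, and only
finitely many $n$ satisfy $d(Y,\gamma^nI)\le R$. There is such an $n$ if
and only if $Y\in B(\calL,R)$, and $Y\in\gamma^nD(R)$ if and only if $n$ is
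the largest one. This proves the first claim.

Let $M$ bound $i(\cdot,\zeta^+)$ and $i(\cdot,\zeta^-)$ on the compact set
$\BE(I)$. By homogeneity and invariance,
\[
 \lambda^{\pm n}\,i(\zeta,\zeta^\pm)=i(\gamma^{-n}\zeta,\zeta^\pm)
 \le M\|\gamma^{-n}\zeta\|_I=M\|\zeta\|_{\gamma^nI}.
\]
Thus $\|\zeta\|_{\gamma^nI}\to\infty$ as $|n|\to\infty$, locally uniformly
for $\zeta\in\Omega$. The second claim now follows as the first did, by
taking the largest $n$ with $\|\zeta\|_{\gamma^nI}\le1$.

It also follows that, locally on $\Omega$, the function $\|\cdot\|_J$ is
the minimum of finitely many continuous functions. Therefore
$\Omega\cap\partial\BE(J)$ lies in $\{\|\cdot\|_J=1\}$, which is null by
\eqref{level}.
\end{proof}

By the lemma,
\[
 |\Gamma\cdot[P]\cap B(\bar\calL,R)|=m_P(D(R)),
 \qquad
 \nu(\Cext)=\nu(D_{\Ext}).
\]
The last number is finite because $D_{\Ext}\subset\BE(I)$. It is positive
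because the translates of $D_{\Ext}$ cover almost all of $\BE(O)$. So
Theorem~\ref{main} takes the following form.

\begin{theorem}\label{count}
For every $P\in\T$,
\[
 \lim_{R\to\infty}e^{-hR}\,m_P(D(R))=c\,\nu(D_{\Ext}).
\]
\end{theorem}

We prove this in Section~\ref{concluding}, after deducing the other two
results from it.

\begin{proof}[Proof of Corollary~\ref{conj}]
The centralizer $H$ of $\gamma$ preserves $\calL$. It acts properly
discontinuously on $\calL$ and $\cyc$ acts cocompactly, so $k_\gamma$ is
finite. The conjugates $f^{-1}\gamma f$ correspond bijectively to the
cosets $Hf$, and the axis $f^{-1}\calL$ meets $B(X,R)$ exactly when
$fX\in B(\calL,R)$. By Lemma~\ref{domain}, $m_X(D(R))$ is the number of
cosets $\cyc\Gamma_0f$ with this property. Each coset of $H$ consists of
$k_\gamma$ cosets of $\cyc\Gamma_0$, so the number of conjugates is
$m_X(D(R))/k_\gamma$.
\end{proof}

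\begin{proof}[Proof of Theorem~\ref{volume}]
For Borel $A\subset\T$, unfolding gives
$\Vol(A)=\int_{\M}m_P(A)\,d\Vol(P)$. With $\ell=d(O,\gamma O)$, put
\[
 u_R(P)=e^{-hR}m_P(D(R)),\qquad v_R(P)=e^{-hR}m_P(B(O,R+\ell)).
\]
Then $0\le u_R\le v_R$. Pointwise, $u_R\to c\,\nu(\Cext)$ by
Theorem~\ref{count} and $v_R\to c\,e^{h\ell}$ by \eqref{balls}. The volume
formula in \eqref{balls} says that $\int v_R\to\int\lim v_R$. Fatou's
lemma, applied to $u_R$ and to $v_R-u_R$, then gives
$\int u_R\to\int\lim u_R$. By Lemma~\ref{domain}, this means that
\[
 e^{-hR}\Vol(B(\bar\calL,R))=e^{-hR}\Vol(D(R))
 \longrightarrow\frac{\Lambda^2}{h}\,\nu(\Cext).\qedhere
\]
\end{proof}

\subsection{Concluding the proof}\label{concluding}

\begin{proof}[Proof of Theorem~\ref{count}]
Let $F\subset I$ and $G\subset J$ be finite and nonempty. By
Proposition~\ref{compare}(i), applied to $J$ and to $I$,
\[
 B(F,R)\setminus\hB(J,R)\ \subset\ D(R)\ \subset\ \hB(I,R)\setminus B(G,R).
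\]
By Proposition~\ref{compare}(ii), replacing $B(F,R)$ by $\hB(F,R)$ and
$B(G,R)$ by $\hB(G,R)$ changes the $m$--measure of the outer sets by
$o(e^{hR})$. After this replacement they are $\xi^{-1}(e^RE^-)$ and
$\xi^{-1}(e^RE^+)$, where
\[
 E^-=\BE(F)\setminus\BE(J),\qquad E^+=\BE(I)\setminus\BE(G).
\]
Both $E^-$ and $E^+$ lie in the compact set $\BE(I)$. Their boundaries are
null by \eqref{level} and Lemma~\ref{domain}. Hence Lemma~\ref{polar}
yields
\[
 c\,\nu(E^-)\le\liminf_{R\to\infty}e^{-hR}m(D(R))
 \le\limsup_{R\to\infty}e^{-hR}m(D(R))\le c\,\nu(E^+).
\]

Now let $F$ and $G$ increase to countable dense subsets of $I$ and $J$.
Since $\|\zeta\|_X$ is continuous in $X$, the sets $\BE(F)$ increase to a
set between $\{\|\cdot\|_I<1\}$ and $\BE(I)$. By \eqref{level}, this set is
$\BE(I)$ up to a null set. In the same way, the sets $\BE(G)$ increase to
$\BE(J)$ up to a null set. As $\nu(\BE(I))$ is finite, both $\nu(E^-)$ and
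$\nu(E^+)$ tend to $\nu(\BE(I)\setminus\BE(J))=\nu(D_{\Ext})$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{main} used only that $I$ is compact and nonempty.
It therefore also gives the extension noted in \cite[\S1.2]{Hon}, in which
$\bar\calL$ is replaced by any nonempty compact subset of $\Cg$. One takes
$I$ to be a compact set that projects onto this subset, and replaces
$\calL$ by $\bigcup_{n\in\mathbb Z}\gamma^nI$.
\end{remark}

\begin{thebibliography}{ABEM12}

\bibitem[Ara20]{AH1}
F.~Arana-Herrera, \emph{Effective mapping class group dynamics I: Counting
lattice points in Teichm\"uller space}, arXiv:2010.03123.

\bibitem[Ara21]{AH3}
F.~Arana-Herrera, \emph{Effective mapping class group dynamics III:
Counting filling closed curves on surfaces}, arXiv:2106.11386.

\bibitem[ABEM12]{ABEM}
J.~Athreya, A.~Bufetov, A.~Eskin and M.~Mirzakhani, \emph{Lattice point
asymptotics and volume growth on Teichm\"uller space}, Duke Math. J.
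\textbf{161} (2012), 1055--1111.

\bibitem[Dum15]{Dum}
D.~Dumas, \emph{Skinning maps are finite-to-one}, Acta Math. \textbf{215}
(2015), 55--126.

\bibitem[EM93]{EM}
A.~Eskin and C.~McMullen, \emph{Mixing, counting, and equidistribution in
Lie groups}, Duke Math. J. \textbf{71} (1993), 181--209.

\bibitem[FM12]{FM}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton
University Press, 2012.

\bibitem[FLP12]{FLP}
A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Thurston's work on
surfaces}, Mathematical Notes 48, Princeton University Press, 2012.

\bibitem[Han23]{Han}
J.~Han, \emph{Growth of pseudo-Anosov conjugacy classes in Teichm\"uller
space}, Groups Geom. Dyn. \textbf{17} (2023), 1073--1083.

\bibitem[Hon21]{Hon}
P.~Honaryar, \emph{A conjugacy class counting in Teichm\"uller space},
arXiv:2108.03775. Our references are to the arXiv text. A later manuscript
(2022) is titled \emph{Counting in a fixed conjugacy class in Teichm\"uller
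space}.

\bibitem[HM79]{HM}
J.~Hubbard and H.~Masur, \emph{Quadratic differentials and foliations},
Acta Math. \textbf{142} (1979), 221--274.

\bibitem[Ker80]{Ker}
S.~Kerckhoff, \emph{The asymptotic geometry of Teichm\"uller space},
Topology \textbf{19} (1980), 23--41.

\bibitem[Mar04]{Mar}
G.~Margulis, \emph{On some aspects of the theory of Anosov systems},
Springer, 2004.

\bibitem[Min96]{Min}
Y.~Minsky, \emph{Quasi-projections in Teichm\"uller space}, J. Reine Angew.
Math. \textbf{473} (1996), 121--136.

\bibitem[Mir08]{Mir}
M.~Mirzakhani, \emph{Growth of the number of simple closed geodesics on
hyperbolic surfaces}, Ann. of Math. \textbf{168} (2008), 97--125.

\bibitem[Miy26]{Miy}
H.~Miyachi, \emph{Hopf decomposition of the actions of subgroups of the
mapping class group}, arXiv:2609.10175.

\bibitem[PP17]{PP}
J.~Parkkonen and F.~Paulin, \emph{Counting common perpendicular arcs in
negative curvature}, Ergodic Theory Dynam. Systems \textbf{37} (2017),
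900--938.

\bibitem[Raf14]{Raf}
K.~Rafi, \emph{Hyperbolicity in Teichm\"uller space}, Geom. Topol.
\textbf{18} (2014), 3025--3053.

\bibitem[RS19]{RS}
K.~Rafi and J.~Souto, \emph{Geodesic currents and counting problems}, Geom.
Funct. Anal. \textbf{29} (2019), 871--889.

\bibitem[Ree81]{Rees}
M.~Rees, \emph{An alternative approach to the ergodic theory of measured
foliations on surfaces}, Ergodic Theory Dynam. Systems \textbf{1} (1981),
461--488.

\bibitem[Wal19]{Wal}
C.~Walsh, \emph{The asymptotic geometry of the Teichm\"uller metric}, Geom.
Dedicata \textbf{200} (2019), 115--152.

\end{thebibliography}

\end{document}
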